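\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\ep}{\epsilon}
\newcommand{\w}{\omega}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C_K}
\newcommand{\sT}{\mathsf T}
\newcommand{\sR}{\mathsf R}
\newcommand{\ee}{\mathbf e}
\newcommand{\ff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}

\title{Hamiltonian Hopf bifurcations and long-lived relative periodic orbits in NLS/GP with a multiple-well potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cubic nonlinear Schr\"odinger/Gross--Pitaevskii equation on the line is studied with $n$ identical, widely separated wells and tunneling rate $J\ll1$. For every odd $n$, the standing wave that continues the middle eigenfunction is shown to undergo exactly $n-1$ Hamiltonian Hopf bifurcations at powers $O(J)$. The first half are hyperbolic and the second half are elliptic. The associated branches of relative periodic orbits are constructed for the partial differential equation up to an exponentially small residual. Each orbit, stable or not, is shadowed by an exact finite-energy solution for a time $e^{c/J}$. For any $n$, so is every nondegenerate relative periodic orbit of the discrete NLS equation. For three wells this proves the Hamiltonian Hopf picture that Goodman obtained from a Galerkin truncation and from numerical continuation.
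\end{abstract}

\section{Introduction}

A relative periodic orbit (RPO) of the nonlinear Schr\"odinger/Gross--Pitaevskii equation (NLS/GP)
\begin{equation}\label{NLS}
iu_t=-u_{xx}+V_L(x)u-|u|^2u
\end{equation}
is a solution that is periodic in time up to a rotation of its phase. When the potential has several wells, such a solution describes light, or a condensate, moving back and forth between them.

Goodman~\cite{G} studied these orbits for three wells. The dipole mode loses stability and later regains it in two Hamiltonian Hopf (HH) bifurcations, at which eigenvalues of the linearization collide in pairs and form a complex quartet. He found that the nearby RPOs behave in opposite ways at the two. His analysis concerns a three-mode truncation, the type of the second bifurcation is found numerically, and the validity of the orbits for~\eqref{NLS} is left open. This paper proves these statements for~\eqref{NLS} itself and extends them to any odd number of wells.

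\subsection{Mathematical Set-Up}

Let $V_0$ be real, even and continuous. Suppose that $-\partial_x^2+V_0$ has lowest eigenvalue $\Omega_0=-\kappa^2<0$, and that $e^{2\kappa|x|}V_0(x)$ has a finite limit $-b$ as $|x|\to\infty$. The positive normalized ground state $U_0$ then satisfies $e^{\kappa|x|}U_0(x)\to A_0>0$. Set
\[
V_L(x)=\sum_{p=1}^nV_0(x-x_p),\qquad x_p=\bigl(p-\tfrac{n+1}2\bigr)L,\qquad H=-\partial_x^2+V_L .
\]
The tunneling rate and the nonlinear coefficient are
\[
J=-\int U_0(x)V_0(x)U_0(x-L)\,dx\sim2\kappa A_0^2e^{-\kappa L},\qquad g=\int U_0^4\,dx .
\]
For large $L$, the operator $H$ has $n$ eigenvalues $\Omega_1<\dots<\Omega_n$ near $\Omega_0$, with real normalized eigenfunctions $U_j$.

Sections~\ref{sec:linear}--\ref{sec:HH} treat odd $n=2m-1\ge3$, and assume
\begin{equation}\label{hyp}
\ep_*:=A_0^2-\frac{b}{2\kappa(n+1)}\ne0 .
\end{equation}
This holds whenever $b=0$, for instance for compactly supported wells. It also holds for the example $V_0=-2\sech^2x$ of~\cite{G}, where $\ep_*=2-4/(n+1)$.

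Put $\Omega_*=\Omega_m$ for odd $n$, and $\Omega_*=\Omega_0$ for even $n$. The substitution $u(x,t)=\sqrt{J/g}\,e^{-i\Omega_*t}\psi(x,Jt)$ turns~\eqref{NLS} into
\begin{equation}\label{scaled}
i\psi_t=h\psi-F(\psi),\qquad h=(H-\Omega_*)/J,\qquad F(\psi)=g^{-1}|\psi|^2\psi .
\end{equation}
We work with~\eqref{scaled}. For odd $n$ we write the power as $\|\psi\|_{L^2}^2=ma$, so that $\|u\|_{L^2}^2=Jma/g$.

\subsection{Motivation and prior work}

The standing waves of the triple well were enumerated by Kapitula, Kevrekidis and Chen~\cite{KKC}, and the HH thresholds of the truncation were estimated in~\cite{G11}. Yang~\cite{Y} formally derived an HH normal form for NLS with a general potential. Sacchetti~\cite{S} studied the $n$-mode approximation and its stationary states.

The rigorous shadowing theorems known to us concern two wells, where the reduced system is integrable. They are due to Marzuola and Weinstein~\cite{MW}, Pelinovsky and Phan~\cite{PP}, Goodman, Marzuola and Weinstein~\cite{GMW} and, for a cubic--quintic nonlinearity, Curran et al.~\cite{C}. The extension to more wells is posed as a problem in~\cite{GMW}.

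The closest result on long time scales is that of Bambusi and Sacchetti~\cite{BS}. For a trapping $n$-well potential they construct a manifold that is almost invariant for exponentially long times. They follow individual trajectories on it when $n=2$, and they control the well populations for most data at strong nonlinearity. Staying near such a manifold does not imply staying near a given orbit on it, and the orbits considered here may be unstable.

Exact localized RPOs of~\eqref{NLS} are not expected, because high harmonics radiate into the continuous spectrum~\cite{Sig}. We therefore construct RPOs with an exponentially small residual, and then find exact solutions that follow them.

\subsection{The discrete self-trapping equations}

As $L\to\infty$, the amplitudes in the wells formally obey the discrete self-trapping, or discrete NLS, equation
\begin{equation}\label{DNLS}
i\dot c_p=-(c_{p+1}+c_{p-1})-|c_p|^2c_p,\qquad c_0=c_{n+1}=0 .
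\end{equation}
For $n=3$ this is the truncation of~\cite{G} with its small detuning set to zero. The middle mode is the pattern $(+,0,-,0,\dots)$. Oscillatory instabilities of such waves on infinite chains were studied by Morgante et al.~\cite{M}, and we claim no novelty for the lattice dispersion relation~\eqref{chi} below. Johansson~\cite{Jo} numerically found HH bifurcations of both types in the periodic trimer. Basarab~\cite{B} applied normal form methods to trimers, so the lattice computations below may overlap with that work when $n=3$.

\subsection{Preview and Organization}

Section~\ref{sec:prelim} fixes notation and computes the spectrum of $H$. Section~\ref{sec:model} defines approximate RPOs and reduces them to a perturbation of~\eqref{DNLS}. The main results follow.

\begin{itemize}
\item Section~\ref{sec:linear} finds the unstable spectrum of the middle mode of the PDE for all $a$ in a bounded range. There are exactly $n-1$ HH bifurcations (Theorem~\ref{thm:spec}).
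\item Section~\ref{sec:small} describes the reversible three-mode RPOs at the small powers where the first bifurcations occur. They lie on an explicit curve, which is the same for every $n$ (Theorem~\ref{thm:small}).
\item Section~\ref{sec:HH} proves that each loss of stability is hyperbolic and each recovery is elliptic, and gives the coefficients in closed form (Theorem~\ref{thm:type}).
\item Section~\ref{sec:PDE} shows that every approximate RPO is followed by an exact solution to within $e^{-c_*/J}$ for a time $e^{c_*/J}$, with no assumption on its Floquet multipliers (Theorem~\ref{thm:shadow}). This time is doubly exponential in $L$.
\end{itemize}
Section~\ref{sec:conclusion} discusses what remains open. No numerical computation is used.

\section{Mathematical Preliminaries and Notation}\label{sec:prelim}

\subsection{Notation}

\begin{itemize}
\item Constants $C$ are independent of $L$, and $o(1)$ refers to $L\to\infty$. We write $\sigma_3=\mathrm{diag}(1,-1)$.
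\item $\sT$ is the $n\times n$ matrix $(\sT c)_p=c_{p+1}+c_{p-1}$. Its eigenvectors and eigenvalues are $\ee_j(p)=\sin\frac{pj\pi}{n+1}$ and $t_j=2\cos\frac{j\pi}{n+1}$, with $|\ee_j|^2=\frac{n+1}2$.
\item For $n=2m-1$ and $1\le k\le m-1$, put $q_k=k\pi/m$ and $s_k=2\sin(q_k/2)$. Then $t_{m\pm k}=\mp s_k$.
\item Fix $\sigma>0$. For a Banach space $B$, let $\cW(B)$ be the space of loops $\phi(\tau)=\sum_\ell\phi_\ell e^{-i\ell\tau}$ with norm $\sum_\ell e^{\sigma|\ell|}\|\phi_\ell\|_B$. It is a Banach algebra when $B$ is one. We write $\cW^1=\{\phi:\phi,\phi'\in\cW\}$.
\item $\cC$ deletes the harmonics with $|\ell|>K$. Thus $\sup_\tau\|(1-\cC)\phi\|_B\le e^{-\sigma K}\|\phi\|_\cW$.
\item A loop is \emph{reversible} if $\phi(-\tau)=\overline{\phi(\tau)}$, that is, if its coefficients are real.
\end{itemize}
The nonlinear maps below are real-analytic. Their estimates hold on complex neighborhoods of fixed size, with $\phi$ and $\bar\phi$ treated as independent. By Cauchy's inequalities, an $o(1)$ term therefore has $o(1)$ derivatives.

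\subsection{The linear spectrum}

Let $\Pi$ be the orthogonal projection onto $U_1,\dots,U_n$, and $\Pi^\perp=1-\Pi$. Put $\lambda_j=(\Omega_j-\Omega_*)/J$ and $\varphi_p=U_0(\cdot-x_p)$.

\begin{lemma}\label{lem:linear}
There is $\Lambda_0>0$ such that $h\ge\Lambda:=\Lambda_0/J$ on the range of $\Pi^\perp$ for large $L$. Moreover $\lambda_j\to-t_j$ and, for suitable signs, $U_j=|\ee_j|^{-1}\sum_p\ee_j(p)\varphi_p+o(1)$ in $H^1$. For odd $n$ we have $\lambda_m=0$ and
\begin{equation}\label{eps}
\lambda_{m\pm k}=\pm\Delta_k+\ep_k,\qquad \Delta_k\to s_k,\qquad \ep_k=(\ep_*+o(1))\,s_k^2Le^{-\kappa L}.
\end{equation}
\end{lemma}

\begin{proof}
Dominated convergence gives $e^{\kappa L}J\to-A_0\int V_0U_0e^{\kappa x}dx$. Integration by parts shows that this limit is $2\kappa A_0^2$. Integrating over $[0,L]$, with smaller contributions from outside, gives
\[
\varsigma:=\int U_0\,U_0(\cdot-L)\sim A_0^2Le^{-\kappa L},\qquad
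d:=\int U_0^2\,V_0(\cdot-L)=(-bA_0^2+o(1))Le^{-2\kappa L}.
\]

The function $(H-\Omega_0)\varphi_p=\sum_{l\ne p}V_0(\cdot-x_l)\varphi_p$ is $O(J)$ in $L^2$. The IMS localization formula~\cite[Ch.~3]{CFKS} gives $H\ge\Omega_0+2\Lambda_0$ on the orthogonal complement of the $\varphi_p$, for some fixed $\Lambda_0>0$. By a Schur complement, $H$ has exactly $n$ eigenvalues below this level. They are within $O(J^2)$ of the eigenvalues of its compression to the span of the $\varphi_p$.

For $|p-l|\ge2$ we have $\varphi_p\varphi_l\le CJ^2$ pointwise. Hence the matrices $S=(\langle\varphi_p,\varphi_l\rangle)$ and $W=(\langle\varphi_p,(H-\Omega_0)\varphi_l\rangle)$ satisfy
\[
S=I+\varsigma\sT+O(LJ^2),\qquad W=-J\sT+d\,\mathrm{diag}(1,2,\dots,2,1)+O(J^2).
\]
It follows that $S^{-1}W=-J\sT+J\varsigma\sT^2+d\,\mathrm{diag}(1,2,\dots,2,1)+O(J^2)$. The $t_j$ are simple, so first-order perturbation theory yields
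\[
\Omega_j-\Omega_0=-Jt_j+\Bigl(J\varsigma+\frac d{n+1}\Bigr)t_j^2+d\Bigl(2-\frac4{n+1}\Bigr)+O(J^2).
\]
This gives the eigenvalue formulas. The eigenvectors converge in $L^2$, and applying $H$ shows that they converge in $H^1$.
\end{proof}

Define the isometry $E:\mathbb C^n\to L^2$ by $E\ee_j=|\ee_j|U_j$, and put $h_L=E^*hE$. Then
\[
Ec=\sum_pc_p\varphi_p+o(1)|c|\ \text{ in }H^1,\qquad h_L\ee_j=\lambda_j\ee_j,\qquad h_L\to-\sT .
\]
The $H^1$ norm is uniformly equivalent to $\|(H+C)^{1/2}\cdot\|_{L^2}$. Bounds for functions of $h$ on $L^2$ therefore carry over to $H^1$.

\section{The model ODE systems}\label{sec:model}

\subsection{Approximate relative periodic orbits}

A function $\psi=e^{i\mu t}\phi(\w t)$ solves~\eqref{scaled} if $(h+\mu-i\w\partial_\tau)\phi=F(\phi)$. Only harmonics of order $1/J$ or higher can resonate with the spectrum of $h\Pi^\perp$, and we cut these off.

Fix a large constant $M$ and let $K=\lfloor\Lambda/(8M)\rfloor$. An \emph{approximate RPO} is a triple $(\phi,\mu,\w)$ with $\|\phi\|_{\cW(H^1)}\le M$, $|\mu|\le M$ and $M^{-1}\le\w\le M$, such that
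\begin{equation}\label{aRPO}
(h+\mu-i\w\partial_\tau)\phi=(\Pi+\Pi^\perp\cC)F(\phi),\qquad \Pi^\perp(1-\cC)\phi=0 .
\end{equation}
Its power is the mean of $\|\phi(\tau)\|_{L^2}^2$. Its residual in~\eqref{scaled} is $O(e^{-\sigma K})$ in $H^1$. Constant solutions of~\eqref{aRPO} are exact standing waves.

\begin{lemma}\label{lem:reduce}
For large $L$, equation~\eqref{aRPO} is equivalent to $\phi=Ec+w(c,\mu,\w)$, where $c\in\cW^1(\mathbb C^n)$ solves
\begin{equation}\label{reduced}
(h_L+\mu-i\w\partial_\tau)c=|c|^2c+\mathcal R_L(c,\mu,\w).
\end{equation}
Here $|c|^2c$ is taken componentwise. For bounded $c\in\cW$ and $|\mu|,|\w|\le2M$, the maps $w=\Pi^\perp w$ and $\mathcal R_L$ are analytic, and
\[
\|w\|_\cW\le CJ\|c\|_\cW^3,\qquad \|\mathcal R_L\|_\cW=o(1)\|c\|_\cW^3 .
\]
Both maps commute with phase rotations, shifts of $\tau$, and the reversal $c(\tau)\mapsto\overline{c(-\tau)}$.
\end{lemma}

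\begin{proof}
For $|\ell|\le K$ we have $|\mu-\ell\w|\le\Lambda/2$, so $(h+\mu-\ell\w)^{-1}\Pi^\perp=O(J)$ on $H^1$. Therefore
\[
w=(h+\mu-i\w\partial_\tau)^{-1}\Pi^\perp\cC F(Ec+w)
\]
is a contraction on any fixed large ball. Its fixed point is analytic, and is equivariant by uniqueness. The $\Pi$ component of~\eqref{aRPO} is~\eqref{reduced} with $\mathcal R_L=E^*F(Ec+w)-|c|^2c$. This is small because $\int\varphi_p\varphi_l\varphi_r\varphi_s$ equals $g$ when all four indices agree and tends to zero otherwise.
\end{proof}

\subsection{Persistence of lattice orbits}

Let $e^{i\mu t}c^0(\w t)$, with $\w>0$, be an RPO of~\eqref{DNLS}, so that $(-\sT+\mu-i\w\partial_\tau)c^0=|c^0|^2c^0$. Linearize this equation with $\mu$ and $\w$ fixed. We call the orbit \emph{nondegenerate} if the $2\pi$-periodic solutions of the linearization form a real two-dimensional space spanned by $ic^0$ and $\partial_\tau c^0$. This is a condition on the Floquet multiplier $1$ only.

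\begin{theorem}\label{thm:persist}
Let $n\ge2$ and let $c^0$ be nondegenerate. For suitable $\sigma$ and $M$ and all large $L$, there is an approximate RPO with the same $\mu$ and $\w$ such that $\phi=\sum_pc^0_p\varphi_p+o(1)$ in $\cW(H^1)$.
\end{theorem}

\begin{proof}
The loop $c^0$ is analytic, so it and its derivatives lie in $\cW$ for small $\sigma$. Let $\mathcal E_L(c)$ be the left side of~\eqref{reduced} minus the right side. The limiting derivative at $c^0$ is Fredholm of index zero from $\cW^1$ to $\cW$, and it is symmetric for the real $L^2$ pairing. Its range is therefore the orthogonal complement of its kernel. The implicit function theorem gives $c=c^0+o(1)$ and real numbers $\nu_1,\nu_2$ with
\[
\mathcal E_L(c)=\nu_1ic^0+\nu_2\partial_\tau c^0 .
\]

The expression $(h+\mu-i\w\partial_\tau)\phi-F(\phi)$ is the gradient of an action that is invariant under rotations and shifts. It is thus orthogonal to $i\phi$ and $\phi'$. For $\phi=Ec+w$ its $\Pi^\perp\cC$ component vanishes, and $\phi$ has no $\Pi^\perp(1-\cC)$ component. Hence $\mathcal E_L(c)$ is orthogonal to $ic$ and $c'$. Since $c$ is close to $c^0$, this forces $\nu_1=\nu_2=0$.
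\end{proof}

\section{Linear stability of the middle mode}\label{sec:linear}

\subsection{Coordinates on the lattice}

Let $n=2m-1$. Equation~\eqref{DNLS} has the exact solution $\sqrt a\,e^{iat}\ee_m$, of power $ma$. To study loops near it, write $\mu=a+\nu$ and
\[
c_{2j-1}=\sqrt a\,(-1)^{j-1}(1+\xi_j)\quad(1\le j\le m),\qquad
c_{2j}=\sqrt a\,(-1)^{j-1}\eta_j\quad(1\le j<m).
\]
Put $(D\xi)_j=\xi_{j+1}-\xi_j$, and let $\langle\cdot\rangle$ denote $m^{-1}\sum_j$ followed by the mean over $\tau$. The lattice RPOs of power $ma$ are the critical points in $(\xi,\eta,\nu)$ of
\begin{equation}\label{action}
\begin{split}
\cA=\Bigl\langle&-\w\re(i\bar\xi\xi'+i\bar\eta\eta')+2\re(\bar\eta D\xi)+a|\eta|^2-\tfrac a2\bigl(2\re\xi+|\xi|^2\bigr)^2-\tfrac a2|\eta|^4\\
&+\nu\bigl(2\re\xi+|\xi|^2+|\eta|^2\bigr)\Bigr\rangle .
\end{split}
\end{equation}

The vectors $\ff_k(j)=\cos q_k(j-\frac12)$ and $\bg_k(j)=-\sin q_kj$ satisfy $D\ff_k=s_k\bg_k$ and $D^*\bg_k=s_k\ff_k$. In these coordinates $\ee_{m\pm k}$ corresponds to $(\ff_k,\pm\bg_k)$. Summing geometric series gives
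\begin{equation}\label{moments}
\langle\ff_k^2\rangle=\langle\bg_k^2\rangle=\tfrac12,\qquad\langle\ff_k^4\rangle+\langle\bg_k^4\rangle=\tfrac34 .
\end{equation}

On reversible loops the quadratic part $\cA_2$ splits into blocks. Take $\xi=\ff_k(X\cos\ell\tau+iY\sin\ell\tau)$ and $\eta=\bg_k(P\cos\ell\tau+iQ\sin\ell\tau)$, and write $s=s_k$. Then
\begin{equation}\label{blocks}
\cA_2=\begin{cases}
\frac12\bigl[\ell\w(XY+PQ)+s(XP+YQ)+\frac a2(P^2+Q^2)-aX^2\bigr],&\ell\ge1,\\[2pt]
\frac12\bigl[2sXP+aP^2-2aX^2\bigr],&\ell=0 .
\end{cases}
\end{equation}
For spatially constant $\xi$ the blocks are $\ell\w XY-aX^2$ when $\ell\ge1$, and $-2aX^2+2\nu X$ when $\ell=0$. These two, and the second block in~\eqref{blocks}, are nondegenerate for all $a\ge0$ and $\w>0$.

The Hessian determinant of the first bracket in~\eqref{blocks} is $\chi(\ell\w;s_k,a)$, where
\begin{equation}\label{chi}
\chi(\w;s,a)=\bigl(\w^2-s^2-\tfrac{a^2}2\bigr)^2-\tfrac{a^2}4(a^2-4s^2)=(s^2+a^2-\w^2)^2+a^2(\w^2-a^2).
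\end{equation}
The frequencies of the linearized lattice equation are the roots of $\w^2\prod_k\chi(\w;s_k,a)$. For $a>0$ we use two facts.
\begin{enumerate}
\item[(i)] The roots of $\chi$ form a nonreal quartet for $a<2s$. They are double, at $\pm\sqrt3s$, for $a=2s$. They are real, simple and nonzero for $a>2s$.
\item[(ii)] There is no real root with $|\w|>a$, and two different values of $s>0$ never share a real root.
\end{enumerate}
Fact (i) follows from the first form in~\eqref{chi}. The second form is positive for $|\w|>a$. For $|\w|\le a$ it is a monic quadratic in $s^2$ with nonpositive constant term, so it has at most one positive root. This proves (ii), which excludes collisions between different blocks.

\subsection{The spectrum for the PDE}

For a real standing wave $e^{i\mu t}\phi_a$ of~\eqref{scaled}, the frequencies of small perturbations form the spectrum of
\[
\mathcal L_a=\sigma_3(h+\mu)-g^{-1}\phi_a^2\begin{pmatrix}2&1\\-1&-2\end{pmatrix}.
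\]
Nonreal spectrum means instability.

\begin{theorem}\label{thm:spec}
Fix $a_*>4$. For large $L$, the eigenfunction $U_m$ continues to an analytic branch of standing waves $\phi_a$ of power $ma$, for $0<a\le a_*$. There are $n-1$ distinct numbers
\[
a_k^-=(2+o(1))|\ep_k|,\qquad a_k^+=2s_k+o(1),\qquad 1\le k\le m-1,
\]
such that the nonreal spectrum of $\mathcal L_a$ consists of one quartet for each $k$ with $a_k^-<a<a_k^+$. At $a_k^-$ two real eigenvalues collide near $\Delta_k$, and at $a_k^+$ two collide near $\sqrt3s_k$. Each collision produces a Jordan block, and its discriminant has a simple zero in $a$.
\end{theorem}

\begin{proof}
\emph{The branch.} Consider~\eqref{reduced} for constant real $c=\sqrt a\,\hat c$, together with the power constraint. Since $h_L\ee_m=0$, the pair $(\hat c,\mu)=(\ee_m,a)$ solves this system up to $a\,o(1)$. The $\ell=0$ blocks are uniformly invertible on $[0,a_*]$. Hence there is an analytic solution $(\hat c,\mu)=(\ee_m,a)+a\,o(1)$.

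\emph{Reduction to a matrix.} The term containing $\phi_a^2$ is bounded and relatively compact. So the nonreal spectrum consists of eigenvalues, and these satisfy $|\im\w|\le C$. Since $\sigma_3\mathcal L_a$ is self-adjoint, the corresponding eigenvectors have $\|V_1\|=\|V_2\|$. If $\re\w$ were large and positive, the second row $(h+\mu+\w)V_2=O(\|V\|)$ and the bound $h\ge-3$ would contradict this equality. The first row excludes large negative $\re\w$.

Thus all nonreal spectrum lies in a fixed disc. There, the Schur complement onto the range of $\Pi\oplus\Pi$ is the analytic matrix
\begin{equation}\label{schur}
\sigma_3h_L-\w+a\Bigl[\sigma_3-\ee_m^2\begin{pmatrix}2&1\\-1&-2\end{pmatrix}+o(1)\Bigr].
\end{equation}
Here $\ee_m^2$ is multiplication by the indicator of the odd sites. The determinant is real for real arguments, is even in $\w$, and tends to $\w^2\prod_k\chi(\w;s_k,a)$. It vanishes at $\w=0$ by phase invariance. The two roots near the origin are therefore exactly zero.

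\emph{Small $a$.} Let $a\le a_0$, with $a_0$ small and fixed. Exactly two roots lie near each $\pm\Delta_k$. Put $z=\w-\Delta_k$. A second Schur complement, onto $(\ee_{m+k},0)$ and $(0,\ee_{m-k})$, gives by~\eqref{moments}
\[
\begin{pmatrix}\ep_k-z&-a/2\\a/2&-\ep_k-z\end{pmatrix}+a\bigl(O(a)+o(1)\bigr).
\]
The determinant of the leading part is $z^2-\ep_k^2+a^2/4$. Rescale $z$ by $a+|\ep_k|$ and apply Rouch\'e's theorem. The two roots are real and simple for $a\le|\ep_k|$, and nonreal for $3|\ep_k|\le a\le a_0$.

In the remaining range, rescale both $z$ and $a$ by $|\ep_k|$, which is nonzero by~\eqref{hyp}. The error is then $o(1)$ on a complex neighborhood. By Weierstrass preparation the discriminant has exactly one zero $a_k^-$, and this zero is simple. The off-diagonal entries do not vanish, so the double eigenvalue has a Jordan block.

\emph{The range $a_0\le a\le a_*$.} Nonreal roots of the limit remain nonreal, and simple real roots remain real. By (i) and (ii), the only nonzero multiple real roots of the limit are $\pm\sqrt3s_k$ at $a=2s_k$. There the limiting kernel is one-dimensional and the discriminant has a simple zero. Both properties persist, which gives $a_k^+$. Compactness completes the count. The thresholds are distinct by~\eqref{eps}.
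\end{proof}

For $n=3$ the corresponding powers of $u$ agree to leading order with the values $\ep/2A$ and $\Delta/2A$ of~\cite{G}, where $A=g/8$, $\ep=J\ep_1$ and $\Delta=J\Delta_1$.

\section{Normal form for $a=O(\ep_k)$}\label{sec:small}

At small power the modes $m-k$, $m$ and $m+k$ are nearly resonant. Fix $k$, and let $\rho=\ep_k/a$ range over a compact interval $\mathcal I$ that does not contain $0$ and has the sign of $\ep_*$.

\begin{theorem}\label{thm:small}
For large $L$ there are analytic functions $R_L$, $\Gamma_L$, $\theta_L$ of $(\Theta,\rho)\in\mathbb S^1\times\mathcal I$ that converge, with all derivatives, to
\begin{equation}\label{curve}
R=\frac{4(1-2\rho\cos\Theta)}{4-\cos\Theta+4\cos^2\Theta},\qquad \Gamma=1-R,\qquad
\theta=\Bigl[\rho+\tfrac R4(1+2\cos\Theta)\Bigr]\sin\Theta ,
\end{equation}
and have the following property. Wherever $R_L\ge0$ and $\Gamma_L\ge0$, there is a reversible approximate RPO of power $ma$, with $\w=\Delta_k+a\theta_L$ and $\mu=O(a)$, of the form
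\[
\phi=\sqrt a\,E\bigl(\gamma\ee_m+\alpha\ee_{m+k}e^{-i\tau}+\beta\ee_{m-k}e^{i\tau}\bigr)+O(a^{3/2}),
\]
where $\gamma^2=\Gamma_L$, $\alpha^2-\beta^2=R_L\sin\Theta$ and $2\alpha\beta=R_L\cos\Theta$.

Conversely, fix $C$. For large $L$, consider any reversible approximate RPO of power $ma$ with $\|\phi\|_\cW\le C\sqrt a$ and $|\mu|+|\w-\Delta_k|\le Ca$. If its coefficients satisfy $\gamma\ne0$ and $(\alpha,\beta)\ne0$, then it is one of these orbits.
\end{theorem}

\subsection{Calculating the reduced equations}

We first exclude other resonances. Suppose that $\ell s_k$ is an eigenvalue of $\sT$ for an integer $\ell$ with $|\ell|\ge2$. Since $\sT$ is an integer matrix, all algebraic conjugates of $\ell s_k$ are eigenvalues too, and so have modulus less than $2$. All conjugates of the nonzero algebraic integer $s_k$ then have modulus less than $1$. This is impossible, because their product is a nonzero integer.

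Hence the kernel of $-\sT-is_k\partial_\tau$ on reversible loops consists of
\[
\hat c^{\,0}=\gamma\ee_m+\alpha\ee_{m+k}e^{-i\tau}+\beta\ee_{m-k}e^{i\tau},\qquad\gamma,\alpha,\beta\in\mathbb R .
\]
Put $c=\sqrt a\,\hat c$, $\mu=a\hat\mu$ and $\w=\Delta_k+a\theta$ in~\eqref{reduced}. The operator $h_L-i\Delta_k\partial_\tau$ is diagonal in the basis $\ee_je^{-i\ell\tau}$. Off these three modes its inverse from $\cW$ to $\cW^1$ is uniformly bounded. A contraction gives $\hat c=\hat c^{\,0}+O(a)$.

The three remaining equations, divided by $a$, and the power constraint are
\begin{equation}\label{three}
\hat\mu\gamma=\tfrac14G_\gamma,\quad(\rho+\hat\mu-\theta)\alpha=\tfrac14G_\alpha,\quad(\rho+\hat\mu+\theta)\beta=\tfrac14G_\beta,\quad\gamma^2+R=1,
\end{equation}
up to analytic $o(1)$ terms. Here $R=\alpha^2+\beta^2$, and $G$ is the mean of $m^{-1}\sum_p|\hat c^{\,0}_p|^4$.

Put $z_\pm=\alpha e^{-i\tau}\pm\beta e^{i\tau}$. Then $|\hat c^{\,0}|$ equals $|\gamma+\ff_kz_+|$ on the odd sites and $|\bg_kz_-|$ on the even sites. The means of $|z_\pm|^2$, $z_+^2$ and $|z_\pm|^4$ are $R$, $2\alpha\beta$ and $R^2+2\alpha^2\beta^2$. Terms of odd degree in $z_\pm$ have mean zero. By~\eqref{moments},
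\[
G=\gamma^4+2\gamma^2(R+\alpha\beta)+\tfrac34(R^2+2\alpha^2\beta^2),
\]
which is independent of $n$ and $k$.

\subsection{Finding the periodic orbits}

The exact equations are equivariant under $\phi\mapsto-\phi$ and $\tau\mapsto\tau+\pi$. Hence the first equation in~\eqref{three} is odd in $\gamma$ and even in $(\alpha,\beta)$. The next two are even in $\gamma$ and odd in $(\alpha,\beta)$. The last is even in both.

Write $\alpha+i\beta=re^{i(\pi/4-\Theta/2)}$. Divide the first equation by $\gamma$. Divide the radial and angular components of the next two by $r$. By these parities, the resulting four equations are analytic in $\Gamma=\gamma^2$ and $R=r^2$, even where these vanish or are negative. They are $2\pi$-periodic in $\Theta$.

In the limit, the first and last equations determine $\hat\mu$ and $\Gamma=1-R$. With $y=\cos\Theta$, the other two become $\mathcal F_R=0$ and $R^{-1}\mathcal F_\Theta=0$, where
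\begin{align*}
\mathcal F&=\rho R-\theta(\alpha^2-\beta^2)-\tfrac12G\big|_{\gamma^2=1-R}\\
&=-\tfrac12+R\bigl(\rho-\theta\sin\Theta-\tfrac y2\bigr)+R^2\bigl(\tfrac18+\tfrac y2-\tfrac{3y^2}{16}\bigr).
\end{align*}
Rotating this pair of equations through the angle $\Theta$ gives
\begin{align*}
y\,\mathcal F_R-\sin\Theta\,R^{-1}\mathcal F_\Theta&=\rho y-\tfrac12+\tfrac R8(4-y+4y^2),\\
\sin\Theta\,\mathcal F_R+y\,R^{-1}\mathcal F_\Theta&=-\theta+\bigl[\rho+\tfrac R4(1+2y)\bigr]\sin\Theta .
\end{align*}
Since $4-y+4y^2>0$, the limiting system has the unique solution~\eqref{curve} for every $(\Theta,\rho)$. Its Jacobian in $(\hat\mu,\Gamma,R,\theta)$ is invertible.

The implicit function theorem now gives $R_L$, $\Gamma_L$ and $\theta_L$. By compactness there are no other solutions in a fixed bounded set. Solutions with $R_L,\Gamma_L\ge0$ give real $\gamma,\alpha,\beta$, and hence approximate RPOs. Conversely, every orbit with $\gamma r\ne0$ satisfies the divided equations. This proves Theorem~\ref{thm:small}.\qed

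\begin{rem}
For $n=3$, the curve~\eqref{curve} parametrizes the branches found by truncation in~\cite[\S6]{G}. We have $R<1$ exactly when $y(4y-1+8\rho)>0$. For $\rho>0$, a second family therefore enters at $\rho=5/8$, which is the value $N_{\rm even}$ of~\cite{G}. The limiting curve changes once more at $\rho=1/8$. Below that value, the arcs ending at the pure modes $m\pm k$ belong to this second family.
\end{rem}

\section{The Hamiltonian Hopf bifurcations of the middle mode}\label{sec:HH}

\subsection{The two types}

Let $(\w_c,a_c)$ be one of the collisions in Theorem~\ref{thm:spec}. An \emph{amplitude function} for it is an analytic function $\sR(\w,a)$, defined near that point, with two properties.
\begin{itemize}
\item At $(\w_c,a_c)$ we have $\sR=\sR_\w=0$ and $\sR_a\sR_{\w\w}\ne0$.
\item A nonconstant reversible approximate RPO near the standing wave, with frequency $\w$ and power $ma$, exists if and only if $\sR(\w,a)>0$. It is unique up to a half-period shift, and $\sqrt\sR$ measures its first harmonic.
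\end{itemize}

Following the terminology of~\cite{G,Jo}, the bifurcation is \emph{hyperbolic} if $\sR_{\w\w}>0$. Two families then issue from the standing wave on the stable side, and they merge and detach from it on the unstable side. It is \emph{elliptic} if $\sR_{\w\w}<0$. A single arc of orbits then shrinks to the standing wave and disappears.

\begin{theorem}\label{thm:type}
For large $L$, each of the $n-1$ collisions has an amplitude function. The bifurcation at every $a_k^-$ is hyperbolic, and the bifurcation at every $a_k^+$ is elliptic. As $L\to\infty$, the leading Taylor terms are
\begin{align}
\sR&\approx\frac{8}{8-\operatorname{sign}\ep_*}\Bigl(\theta^2-|\rho|+\tfrac12\Bigr)&&\text{at }a_k^-,\label{lower}\\
\sR&\approx\frac{s_k(a-2s_k)-3(\w-\sqrt3s_k)^2}{4s_k^2|\mathsf k|}&&\text{at }a_k^+ .\label{upper}
\end{align}
Here $\mathsf k=-15/8$ if $2k=m$. Otherwise, with $\zeta=4-s_k^2$,
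\begin{equation}\label{kappa}
\mathsf k=-\frac{15}8+\frac9{8+\zeta}-\frac{3(16-\zeta)}{2(\zeta^2-16\zeta+96)} .
\end{equation}
In all cases $\mathsf k<-3/4$.
\end{theorem}

\subsection{The bifurcation at $a_k^-$}

Suppose $\ep_*>0$. At $(\Theta,\rho)=(0,\frac12)$, formula~\eqref{curve} gives $R=0$ and $\partial_\Theta\theta=\frac12$. We may therefore use $\theta$ as a coordinate. To leading order,
\[
R=\tfrac47\bigl(1-2\rho+\tfrac12\Theta^2\bigr)=\tfrac87\bigl(\theta^2-\rho+\tfrac12\bigr).
\]
If $\ep_*<0$, the same expansion at $(\pi,-\frac12)$ gives $R=\frac89(\theta^2+\rho+\frac12)$.

In both cases $R=R_\theta=0$, $R_\rho\ne0$ and $R_{\theta\theta}>0$ at the point. The equations $R_L=\partial_\theta R_L=0$ thus have a unique nearby solution, where the same inequalities hold. Take $\sR=R_L$, written in the variables $(\w,a)$.

It remains to identify this point with the collision. At $r=0$ the solution is $\phi_a$, by uniqueness. Where $\sR=0$, the derivative of the Lyapunov--Schmidt family in $r$ at $r=0$ solves the linearization of~\eqref{aRPO} at $\phi_a$. This derivative has a nonzero first harmonic. The linearization couples only the harmonics $\ell$ and $-\ell$, and the cutoff does not affect $\ell=\pm1$. So every zero $\w$ of $\sR(\cdot,a)$ is an exact eigenvalue of $\mathcal L_a$. Two such eigenvalues merge at our point, and by Theorem~\ref{thm:spec} it lies at $a=a_k^-$.

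\subsection{The bifurcation at $a_k^+$}

Write $s=s_k$, and consider the point $(\w,a)=(\sqrt3s,2s)$. For $\ell\ge2$ we have $\ell\w>a$. By fact (ii), the only degenerate block of $\cA_2$ is then the one with spatial index $k$ and $\ell=1$. Its kernel is spanned by
\[
(X,Y,P,Q)=(1,\sqrt3,1,-\sqrt3),
\]
and we call this loop $v^{(1)}$. The inverses of the blocks are $O(1/\ell)$ for large $\ell$.

Let $r$ be the coordinate $X$ of the degenerate block. All the equations except $\partial_r\cA=0$ can be solved in $\cW^1$ by the implicit function theorem. The same is true of~\eqref{reduced} with the power constraint, since these differ from the equations $\nabla\cA=0$ by $o(1)$.

The remaining equation is odd in $r$, by the half-period shift. It therefore reads $r\,\Phi_L(r^2,\w,a)=0$, with $\Phi_L$ analytic. The limit of $r\Phi_L$ is the $r$-derivative of the reduced action. Eliminating $Y$, $Q$ and $P$ from~\eqref{blocks} shows that this action is
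\begin{equation}\label{Ared}
-\frac{\chi(\w;s,a)}{4as^2}\,r^2+s\,\mathsf k(\w,a)\,r^4+O(r^6).
\end{equation}

We need $\mathsf k$ only at the collision. After dividing $\cA$ by $s$ and rescaling $\nu$, we may take $s=1$, $a=2$ and $\w=\sqrt3$. The cubic and quartic parts of~\eqref{action} are then
\[
\cA_3=\bigl\langle-4|\xi|^2\re\xi+\nu(|\xi|^2+|\eta|^2)\bigr\rangle,\qquad
\cA_4=-\bigl\langle|\xi|^4+|\eta|^4\bigr\rangle .
\]
The coefficient $\mathsf k$ is $\cA_4(v^{(1)})$ plus the critical value in $v$ of $\cA_2(v)+\cA_3'(v^{(1)})v$.

On $v^{(1)}$ we have $|\xi|^2=\ff_k^2(2-\cos2\tau)$ and $|\eta|^2=\bg_k^2(2-\cos2\tau)$. By~\eqref{moments}, $\cA_4(v^{(1)})=-\frac92\cdot\frac34=-\frac{27}8$. Also, for $v=(\xi,\eta,\nu)$,
\[
\cA_3'(v^{(1)})v=\bigl\langle-12\,\ff_k^2\re\xi-4\sqrt3\,\ff_k^2\sin2\tau\,\im\xi\bigr\rangle+2\nu .
\]

Now $\ff_k^2=\frac12+\frac12\ff_{2k}$. If $2k=m$, the vector $\ff_{2k}$ vanishes. Otherwise it is one of the basis vectors up to sign, and its singular value is $2\sin q_k=s_k\sqrt\zeta$. So at most four blocks are forced:
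\[
\begin{array}{l|l|c}
\text{block}&\cA_2(v)+\cA_3'(v^{(1)})v&\text{critical value}\\ \hline
1,\ \ell=0&-4X^2+2\nu X-6X+2\nu&2\\[2pt]
1,\ \ell=2&2\sqrt3XY-2X^2-\sqrt3Y&-1/2\\[2pt]
\ff_{2k},\ \ell=0&\frac12\bigl[2\sqrt\zeta XP+2P^2-4X^2-6X\bigr]&9/(8+\zeta)\\[2pt]
\ff_{2k},\ \ell=2&\frac12\bigl[2\sqrt3(XY+PQ)+\sqrt\zeta(XP+YQ)&\\
&\qquad+P^2+Q^2-2X^2-\sqrt3Y\bigr]&-\sqrt3\,Y/4
\end{array}
\]
In the last block, eliminating $P$ and $Q$ leaves
\[
2\sqrt3(8-\zeta)X+2\zeta Y=8\sqrt3,\qquad2\sqrt3(8-\zeta)Y=(32-2\zeta)X .
\]
Hence $Y=2\sqrt3(16-\zeta)/(\zeta^2-16\zeta+96)$. Adding the contributions gives $-15/8$ when $2k=m$, and~\eqref{kappa} otherwise. Since $0<\zeta<4$, we have $\mathsf k<-\frac{15}8+\frac98=-\frac34$.

Because $\mathsf k\ne0$, the equation $\Phi_L=0$ can be solved as $r^2=\sR(\w,a)$. By~\eqref{Ared}, the limit of $\sR$ is $\chi/(16s^4\mathsf k)$ to leading order. At the collision,
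\[
\chi=\chi_\w=0,\qquad\chi_{\w\w}=24s^2,\qquad\chi_a=-4s^3 .
\]
This gives~\eqref{upper}. As at $a_k^-$, the degenerate point persists for large $L$ and coincides with the eigenvalue collision. There $\sR_{\w\w}<0$ and $\sR_a>0$. Theorem~\ref{thm:type} is proved.\qed

\section{Solutions of the full PDE}\label{sec:PDE}

In this section $n\ge2$ is arbitrary.

\begin{theorem}\label{thm:shadow}
Fix $n$, $M$ and $\sigma$. There are $c_*>0$ and $L_0$ with the following property. For $L\ge L_0$ and every approximate RPO $(\phi,\mu,\w)$, equation~\eqref{scaled} has a solution $\psi$, continuous in $H^1$, such that
\[
\bigl\|\psi(t)-e^{i\mu t}\phi(\w t)\bigr\|_{H^1}\le e^{-c_*/J}\qquad\text{for }|t|\le e^{c_*/J}.
\]
\end{theorem}

The constants do not depend on the orbit, so the estimate is uniform through the bifurcations. Put
\[
\delta=e^{-\sigma K},\qquad T=\delta^{-1/(4n+4)} .
\]
The idea is to invert the linearized equation on $[-T,T]$ with a loss of only a power of $T$. The exponentially small residual absorbs this loss.

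\subsection{Separating the radiation}

Write $\psi=e^{i\mu t}(\phi(\w t)+v)$. The linearized equation with forcing is
\begin{equation}\label{lin}
iv_t=(h+\mu)v-g^{-1}(2|\phi|^2v+\phi^2\bar v)+f .
\end{equation}
For $V=(v,\bar v)$ it reads $iV_t=(\mathsf D+\mathsf B(\w t))V+(f,-\bar f)$ on $L^2\times L^2$, where
\[
\mathsf D=\sigma_3h\Pi^\perp,\qquad
\mathsf B=\sigma_3(h\Pi+\mu)-g^{-1}\begin{pmatrix}2|\phi|^2&\phi^2\\-\bar\phi^2&-2|\phi|^2\end{pmatrix}.
\]
The loop $\mathsf B$ is bounded in the operator-valued space $\cW$, and $\sigma_3(\mathsf D+\mathsf B)$ is self-adjoint.

Split $L^2\times L^2$ by the projections $P_+=\Pi^\perp\oplus0$, $P_0=\Pi\oplus\Pi$ and $P_-=0\oplus\Pi^\perp$. On their ranges, $\mathsf D_+\ge\Lambda$, $\mathsf D_0=0$ and $\mathsf D_-\le-\Lambda$. Subscripts ${\rm d}$ and ${\rm o}$ denote the block-diagonal and off-diagonal parts of an operator. The next lemma is a periodic version of the exponentially accurate adiabatic decoupling of Joye--Pfister and Nenciu~\cite{JP,N}.

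\begin{lemma}\label{lem:decouple}
There are an off-diagonal loop $\mathsf X$ and a block-diagonal loop $\mathsf Z$, with $\|\mathsf X\|\le CJ$ and $\|\mathsf Z\|+\|[\mathsf D,\mathsf X]\|\le C$, such that
\begin{equation}\label{conj}
(i\partial_t-\mathsf D-\mathsf B)(I+\mathsf X)=(I+\mathsf X)(i\partial_t-\mathsf D-\mathsf Z)+\mathsf E,\qquad\sup_t\|\mathsf E\|\le C\delta .
\end{equation}
\end{lemma}

\begin{proof}
Set $\mathsf Z=(\mathsf B(I+\mathsf X))_{\rm d}$ and $\mathsf Y(\mathsf X)=(\mathsf B(I+\mathsf X))_{\rm o}-\mathsf X\mathsf Z$. Then $\mathsf Y$ is off-diagonal, and the identity in~\eqref{conj} holds with $\mathsf E=i\w\mathsf X'-[\mathsf D,\mathsf X]-\mathsf Y$. We solve
\begin{equation}\label{riccati}
i\w\mathsf X'-[\mathsf D,\mathsf X]=\cC\mathsf Y(\mathsf X),\qquad\mathsf X=\cC\mathsf X .
\end{equation}

For each block $(j,l)$ with $j\ne l$ and each harmonic $|\ell|\le K$, this is a Sylvester equation $(\mathsf D_j-\ell\w)X-X\mathsf D_l=-Y$, with $|\ell\w|\le\Lambda/8$. If the spectrum of $\mathsf D_j$ lies above that of $\mathsf D_l$, its solution is
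\[
X=-\int_0^\infty e^{-s(\mathsf D_j-\ell\w)}\,Y\,e^{s\mathsf D_l}\,ds .
\]
In the opposite case one integrates over $s<0$ and changes the sign. The solution maps the domain of $\mathsf D_l$ into that of $\mathsf D_j$, and has norm at most $2\|Y\|/\Lambda$.

Thus~\eqref{riccati} is a contraction on a ball of radius $CJ$ in $\cW$. The error is $\mathsf E=-(1-\cC)\mathsf Y=O(\delta)$. Finally, $\|\w\mathsf X'\|\le CKJ\le C$, so~\eqref{riccati} bounds the commutator.
\end{proof}

\subsection{Solving the linearized equation}

The finite-dimensional part of the next argument is elementary. Linear estimates of this kind underlie shadowing on finite intervals; see~\cite{T}.

\begin{lemma}\label{lem:inverse}
There is a real-linear operator $\mathcal G$ on $C([-T,T];H^1)$, of norm at most $CT^{2n+1}$, such that $v=\mathcal Gf$ solves~\eqref{lin}.
\end{lemma}

\begin{proof}
We first solve $(i\partial_t-\mathsf D-\mathsf Z)W=\mathbf F$ in $C([-T,T];L^2\times L^2)$, one block at a time. Solutions are understood in the mild sense.

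\emph{The radiation blocks.} Let $W$ solve the homogeneous equation in the range of $P_\pm$, and put $V=(I+\mathsf X)W$. By~\eqref{conj}, $iV_t=(\mathsf D+\mathsf B)V+\mathsf EW$. Hence
\[
\Bigl|\frac d{dt}\langle\sigma_3V,V\rangle\Bigr|\le C\delta\|W\|^2,\qquad\pm\langle\sigma_3V,V\rangle=(1+O(J))\|W\|^2 .
\]
Since $\delta T\to0$, Gronwall's inequality bounds these propagators by $2$ on $[-T,T]$. Duhamel's formula with $W_\pm(0)=0$ gives $\sup\|W_\pm\|\le CT\sup\|\mathbf F\|$.

\emph{The slow block.} This is a linear ODE on $\mathbb C^{2n}$ with bounded coefficients and period $2\pi/\w\in[2\pi/M,2\pi M]$. Extend the forcing by zero outside $[-T,T]$. Sampling once per period gives
\[
x_{j+1}=\mathsf Mx_j+F_j,\qquad|j|\le CT,
\]
with $\|\mathsf M\|\le C$ and $|F_j|\le C\sup\|\mathbf F\|$.

Make $\mathsf M$ upper triangular by a unitary change of basis. Solve for the components in turn, starting with the last. Each satisfies a scalar equation $y_{j+1}=\lambda y_j+\tilde F_j$, whose forcing is already known. If $|\lambda|\le1$, solve forward from zero at the left end. If $|\lambda|>1$, solve backward from zero at the right end. In both cases $\max|y_j|\le CT\max|\tilde F_j|$. After $2n$ steps, $\sup|W_0|\le CT^{2n}\sup\|\mathbf F\|$.

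\emph{Removing the error.} We now have a linear right inverse $\mathcal G_0$ of $i\partial_t-\mathsf D-\mathsf Z$, of norm at most $CT^{2n}$. By~\eqref{conj},
\[
(i\partial_t-\mathsf D-\mathsf B)(I+\mathsf X)\mathcal G_0(I+\mathsf X)^{-1}=I+O(\delta T^{2n}).
\]
A Neumann series gives an exact right inverse with the same bound. Apply it to $(f,-\bar f)$, and call the result $(V_1,V_2)$. Then $v=\frac12(V_1+\bar V_2)$ solves~\eqref{lin}, and $\sup\|v\|_{L^2}\le CT^{2n}\sup\|f\|_{L^2}$.

\emph{The $H^1$ bound.} The initial value has the form $V(0)=(I+\mathsf X(0))W_0(0)$, and $\mathsf DW_0=0$. So $\mathsf DV(0)=[\mathsf D,\mathsf X(0)]W_0(0)$. Since $J\mathsf D=\sigma_3(H-\Omega_*)\Pi^\perp$, it follows that $\|v(0)\|_{H^2}\le CT^{2n}\sup\|f\|_{L^2}$. In particular $v$ is continuous in $H^1$.

Consider the energy
\[
\mathcal H(t)=\langle(h+\mu)v,v\rangle-g^{-1}\int\bigl(2|\phi|^2|v|^2+\re(\phi^2\bar v^2)\bigr)dx .
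\]
It satisfies $J\mathcal H=\|v_x\|_{L^2}^2+O(\|v\|_{L^2}^2)$. The usual energy identity for~\eqref{lin} gives
\[
J|\dot{\mathcal H}|\le C\|v\|_{L^2}^2+C\|v\|_{H^1}\|f\|_{H^1}.
\]
Integrating over $[-T,T]$ yields $\sup\|v\|_{H^1}\le CT^{2n+1}\sup\|f\|_{H^1}$.
\end{proof}

\subsection{The nonlinear problem}

\begin{proof}[Proof of Theorem~\ref{thm:shadow}]
By~\eqref{aRPO}, the function $\psi=e^{i\mu t}(\phi+v)$ solves~\eqref{scaled} if $v$ solves~\eqref{lin} with
\[
f=f(v):=-\Pi^\perp(1-\cC)F(\phi)-\bigl[F(\phi+v)-F(\phi)-F'(\phi)v\bigr].
\]
Consider the ball of radius $\delta^{1/2}$ in $C([-T,T];H^1)$. There $\|f(v)\|\le C\delta$, and $f$ has Lipschitz constant at most $C\delta^{1/2}$. Since $T^{2n+1}\delta^{1/2}\to0$, the map $v\mapsto\mathcal Gf(v)$ is a contraction of this ball. As $K\ge\Lambda_0/(16MJ)$ for large $L$, we may take $c_*=\sigma\Lambda_0/(64M(n+1))$.
\end{proof}

Theorem~\ref{thm:shadow} applies to all the orbits of Theorems~\ref{thm:small} and~\ref{thm:type}. Combined with Theorem~\ref{thm:persist}, it gives a statement in the original variables that does not involve the cutoff.

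\begin{corollary}\label{cor}
Let $e^{i\mu t}c^0(\w t)$ be a nondegenerate RPO of~\eqref{DNLS}, stable or unstable. There is $c_*>0$ such that, for large $L$, equation~\eqref{NLS} has a solution $u_L$ with
\[
\sup_{|t|\le e^{c_*/J}}\Bigl\|\sqrt{g/J}\,e^{i\Omega_*t}u_L(t)-e^{i\mu Jt}\sum_{p=1}^nc_p^0(\w Jt)\,U_0(\cdot-x_p)\Bigr\|_{H^1}\longrightarrow0\qquad\text{as }L\to\infty .
\]
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

The two HH bifurcations of the triple well are the first case of a general pattern in NLS/GP. With $2m-1$ wells, the middle mode acquires $m-1$ unstable quartets through hyperbolic bifurcations, and loses them through elliptic ones. The thresholds are exact features of the PDE. The bifurcating orbits are followed by exact solutions for times doubly exponential in the well separation.

Several questions remain. The results are asymptotic in $L$, and give no estimate at a specific separation such as the value $L=5$ used in~\cite{G}. The branches are classified among reversible loops only. The shadowing solutions are specially chosen, as they must be for unstable orbits, and we make no claim about open sets of initial data. Corollary~\ref{cor} covers the orbits near the saddle-node bifurcations of~\cite{G} wherever they are nondegenerate, but it does not describe how those branches reconnect. Finally, we expect radiation from harmonics of order $1/J$ to limit the lifetime to $e^{C/J}$. Proving this would require a lower bound on an exponentially small radiation coefficient, which we do not have.

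\end{document}
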